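\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\BB}{{\cal B}}
\newcommand{\CC}{{\cal C}}
\newcommand{\DD}{{\cal D}}
\newcommand{\MM}{{\cal M}}
\newcommand{\RR}{{\cal R}}

\begin{document}

\title{A Simple Proof of Optimal Augmentation for Bipartite
Componentwise Biconnectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hsu and Kao determined how many edges must be added to a bipartite
graph so that it stays bipartite and each of its components becomes
biconnected or is an isolated vertex. They also found such edges in
linear time. We give a short proof of both results. The endpoints of
all the new edges are fixed first and are then paired across a
centroid of an arbitrary spanning tree. This leaves at most one cut
vertex, which is removed by switching endpoints.
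\end{abstract}

\section{Introduction}

Making a graph biconnected with few new edges is a classical problem of
network design. Eswaran and Tarjan \cite{ET} determined the optimum for
general graphs. Linear-time algorithms were given in \cite{RG,HR}, and
simpler ones in \cite{Hsu} and, for trees, in \cite{JS}. Augmentation
in which each new edge must join different classes of a given partition
has been studied for edge connectivity \cite{BGJS} and for
biconnectivity \cite{HK,Huang}.

This paper concerns the bipartite problem of Hsu and Kao \cite{HK},
which arises when cells of a statistical table are suppressed to hide
sensitive entries \cite{Gus,Kao}. They proved a formula for the optimum
and gave a linear-time algorithm. For a connected graph, their proof
has five cases, governed by the pendant blocks and by the so-called
massive and critical cut vertices. The hardest cases insert one edge at
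a time and follow the changes of the block tree. Linear time then
requires a dynamic form of that tree, with rerooting and an amortized
analysis.

We prove the full formula and the time bound with one construction,
which covers all inputs except that stars are treated by hand. It rests
on two observations. First, the endpoints of an optimal solution can be
fixed in advance, by a single counting inequality. Second, if every new
edge crosses a centroid $r$ of a spanning tree, then no vertex other
than $r$ can be a cut vertex. No block tree is maintained, and the
algorithm needs only graph searches and linked lists. We know of no
simpler proof, although we have not seen the full text of the extended
abstract \cite{Huang}.

Several ingredients are borrowed. Choosing degrees before edges is
Frank's method \cite{Frank}, which is also used in \cite{BGJS}.
Component counts like our condition (F2) occur in degree-specified
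problems without a bipartiteness constraint \cite{DS,JJ}. Centroids go
back to Jordan \cite{Jordan}, and pairing all the leaves at once is in
the spirit of \cite{Hsu}. Switching endpoints to merge components is
classical for degree sequences \cite{Hakimi}, and it appears in the
lower bound of \cite{HK}. From \cite{HK} we also take the idea of
joining the components first and the constructions for stars. No result
of these papers is assumed. We use only the textbook block-cut tree
\cite{Diestel} and its computation in linear time \cite{Tarjan}.

Section~\ref{sec_def} defines the problem, proves the lower bound, and
states the main results. Section~\ref{sec_upper} proves the matching
upper bound. Section~\ref{sec_time} checks that the construction takes
linear time.

\section{Problem statement, basic concepts, and main results}
\label{sec_def}

\subsection{The augmentation problem}

We follow the terminology of \cite{HK}. A simple graph is
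{\em biconnected} if it is a single vertex, or if it is connected, has
at least three vertices, and has no cut vertex. Thus a single edge is
not biconnected. A {\em block} is a maximal biconnected subgraph.

Let $G=(A,B,E)$ be a simple bipartite graph with $n$ vertices and $m$
edges, where $|A|\geq 2$ and $|B|\geq 2$. We call $A$ and $B$ the
{\em sides}. A {\em biconnector} is a set $L\subseteq(A\times B)-E$
such that every component of $G\cup L$ is biconnected. Let $\BB(G)$ be
the least size of a biconnector; one of that size is {\em optimal}.

\subsection{Basic definitions}

Write $\omega(H)$ for the number of components of a graph $H$. The
{\em core} $G_0$ of $G$ is the union of the components that are not
biconnected, and $\CC(G)=\omega(G_0)$. For a vertex $v$ in a component
$K$ of $G$, let $\DD(v,G)=\omega(K-v)$.

A {\em pendant block} is a vertex of degree one, or a block with at
least three vertices of which exactly one is a cut vertex of $G$. Its
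{\em interior} is its set of noncut vertices. The interiors are
nonempty, pairwise disjoint, and contained in the core. A pendant block
has {\em type} $A$ or $B$ if its interior lies in that side, and type
$AB$ otherwise. Let $\ell$ be the number of pendant blocks, and let
$n_A$ and $n_B$ count those of types $A$ and $B$.

A {\em legal matching} is a set of disjoint pairs of pendant blocks in
which no pair has two blocks of type $A$ or two of type $B$. Let $\MM$
be the largest size of a legal matching, and let $\RR=\ell-2\MM$. The
bound of Hsu and Kao is
\[
\eta(G)=\max\Bigl\{\max_{v\in G}\DD(v,G)+\CC(G)-2,\ \MM+\RR\Bigr\}.
\]

\begin{lemma}\label{lem_basic}\
\begin{enumerate}
\item\label{basic_leaf}
Each component of $G_0$ has at least two pendant blocks. For each
$v\in G_0$, each component of $G_0-v$ contains the interior of a
pendant block.
\item\label{basic_side}
$\MM+\RR=\max\{n_A,n_B,\lceil\ell/2\rceil\}$. One can choose a vertex
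from each interior so that at most $\MM+\RR$ chosen vertices lie on
each side.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement \ref{basic_leaf}. Let $K$ be a component of $G_0$. If $K$ is
an edge, both of its ends are pendant blocks. Otherwise $K$ has a cut
vertex, and its pendant blocks correspond to the leaves of its
block-cut tree, of which there are at least two. If $v$ is a cut vertex
of $K$, each component of $K-v$ corresponds to a branch of this tree at
$v$, and each branch has a leaf. If $v$ is a noncut vertex of $K$, then
$K-v$ is connected and $v$ lies in at most one interior.

Statement \ref{basic_side}. Choose a vertex from each interior. The
number $p$ chosen in $A$ can be any integer from $n_A$ to $\ell-n_B$.
Each choice gives a legal matching of size $\min\{p,\ell-p\}$.
Conversely, given a legal matching, we can choose so that each pair has
a chosen vertex on each side. Hence $\MM=\max_p\min\{p,\ell-p\}$, and
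\[
\MM+\RR=\ell-\MM=\min_p\max\{p,\ell-p\}
=\max\{n_A,n_B,\lceil\ell/2\rceil\}.\qedhere
\]
\end{proof}

If the core is empty, then $\eta(G)=0$. Otherwise, since $\DD(v,G)$ is
at least one in the core and at most one outside it,
\begin{equation}\label{eq_eta}
\eta(G)=\max\Bigl\{\max_{v\in G_0}\omega(G_0-v)-1,\ n_A,\ n_B,\
\lceil\ell/2\rceil\Bigr\}.
\end{equation}

\subsection{Main results}

We begin with the lower bound.

\begin{lemma}\label{lem_lower}
$\BB(G)\geq\eta(G)$.
\end{lemma}

\begin{proof}
We may assume that the core is nonempty. Let $L$ be a biconnector.
Every interior contains an end of an edge of $L$, since otherwise a
vertex of degree one or a cut vertex would survive. Each edge has one
end on each side, so $|L|\geq\max\{n_A,n_B,\lceil\ell/2\rceil\}$.

Now let $v\in G_0$, and let $H$ be the component of $G\cup L$
containing $v$. Suppose that $H$ contains $j$ components of $G_0$. The
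graph $H-v$ is connected, but without $L$ it has at least
$\DD(v,G)+j-1$ components. So $H$ contains at least $\DD(v,G)+j-2$
edges of $L$. The other components of $G_0$ have at least $2(\CC(G)-j)$
pendant blocks, which require at least $\CC(G)-j$ edges of $L$ outside
$H$. Thus $|L|\geq\DD(v,G)+\CC(G)-2$.
\end{proof}

The next two theorems are the results of Hsu and Kao. The first
contains Theorems 4 and 5 in the arXiv version of \cite{HK}. Its first
statement is their Cases M1, M2, M3 and M6, and includes every
connected $G$. Its second statement is their Cases M4 and M5.

\begin{theorem}\label{thm_main}\
\begin{enumerate}
\item If the core is not a single edge, then $\BB(G)=\eta(G)$.
\item If the core is a single edge, then $\BB(G)=2$ if $G$ has another
edge, and $\BB(G)=3$ otherwise.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm_time}
An optimal biconnector of $G$ can be found in $O(m+n)$ time.
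\end{theorem}

They are proved in \S\ref{subsec_finish} and \S\ref{sec_time},
respectively.

\section{A matching upper bound}\label{sec_upper}

In this section we permit parallel edges. They have no effect on cut
vertices and are discarded at the end.

Let $F$ be a nonempty bipartite graph without isolated vertices. A
{\em placement of order $k$} puts $k$ tokens on each side of $F$. The
tokens stand for the ends of the new edges, and a vertex may hold
several. Let $w(v)$ be the number on $v$. The placement is
{\em feasible} if, for every vertex $v$,
\begin{itemize}
\item[(F1)] each component of $F-v$ holds a token;
\item[(F2)] $\omega(F-v)+w(v)\leq k+1$.
\end{itemize}
By (F1), $k\geq 1$ and each component $K$ of $F$ holds at least two
tokens. Indeed, some vertex $v$ of $K$ holds a token, and $K-v$ holds
another.

A {\em pairing} matches the tokens on one side with those on the other.
We regard it as a set $L$ of $k$ new edges. It is {\em good} if
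$(F\cup L)-v$ is connected for every $v$. To {\em switch} two of its
edges $(a,b)$ and $(a',b')$, where $a$ and $a'$ are on the same side,
is to replace them by $(a,b')$ and $(a',b)$.

We show in \S\ref{subsec_place} that the core has a feasible placement
of order $\eta(G)$ unless it is empty or a star. We then show in
\S\ref{subsec_conn} and \S\ref{subsec_join} that every feasible
placement has a good pairing.

\subsection{Placing the tokens}\label{subsec_place}

\begin{lemma}\label{lem_place}
If $G_0$ has at least two vertices on each side, then it has a feasible
placement of order $k=\eta(G)$.
\end{lemma}

\begin{proof}
Put one token on each vertex chosen in
Lemma~\ref{lem_basic}(\ref{basic_side}), say $p$ on $A$ and $q$ on $B$.
Then $p,q\leq k$ and $p+q=\ell$. Condition (F1) holds by
Lemma~\ref{lem_basic}(\ref{basic_leaf}), and more tokens cannot spoil
it. By (F2), the room left on a vertex $v$ is
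\[
s(v)=k+1-\omega(G_0-v)-w(v).
\]
If $w(v)=0$, then $s(v)\geq 0$ by (\ref{eq_eta}). If $w(v)=1$, then $v$
is a noncut vertex, so $\omega(G_0-v)=\CC(G)\leq\ell/2\leq k$, and
again $s(v)\geq 0$.

Let $x$ and $y$ be any two vertices of $G_0$. List the components of
$G_0-x$ that miss $y$, and then those of $G_0-y$ that miss $x$. Each is
a component of $G_0-\{x,y\}$ and holds a token. One that is listed
twice is adjacent to neither $x$ nor $y$, so it is a component of $G_0$
and holds at least two tokens. Therefore
\[
\bigl(\omega(G_0-x)-1\bigr)+\bigl(\omega(G_0-y)-1\bigr)+w(x)+w(y)
\leq\ell,
\]
that is, $s(x)+s(y)\geq 2k-\ell=(k-p)+(k-q)$. So any two vertices of
$G_0$ in $A$ have room for the $k-p$ tokens missing from $A$, and any
two in $B$ have room for the $k-q$ missing from $B$.
\end{proof}

\subsection{Pairing the tokens of a connected graph}\label{subsec_conn}

Given a partition of the vertices into {\em parts}, call a pairing
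{\em crossing} if none of its edges has both ends in one part.

\begin{lemma}\label{lem_cross}
If each part holds at most $k$ tokens of a placement of order $k$, then
there is a crossing pairing.
\end{lemma}

\begin{proof}
Number the parts. List the tokens of one side in nondecreasing order of
part number and those of the other in nonincreasing order, and pair the
tokens in equal positions. Because the orders are opposite, at most one
part $X$ contains both ends of an edge. Suppose that $\alpha$ edges
have both ends in $X$ and $\beta$ have no end in $X$. Then $X$ holds
$k+\alpha-\beta$ tokens, so $\alpha\leq\beta$. Switch each edge of the
first kind with a different edge of the second kind. Every edge so
created has exactly one end in $X$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem_conn}
If $F$ is connected, then every feasible placement has a good pairing.
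\end{lemma}

\begin{proof}
Let $k$ be the order. Root any spanning tree $S$ of $F$, and let $r$ be
a deepest vertex whose subtree holds more than $k$ of the $2k$ tokens.
Take as parts the components of $S-r$ together with $\{r\}$. Each
component holds at most $k$ tokens by the choice of $r$. So does
$\{r\}$, as its tokens are all on one side. By Lemma~\ref{lem_cross},
there is a crossing pairing.

\medskip
{\it Step} 1: {\it For every crossing pairing $L$ and every $v\neq r$,
the graph $(F\cup L)-v$ is connected.}

Let $X$ be the part containing $v$. Since $S-X$ is connected, all the
vertices outside $X$ lie in one component $R$ of $F-v$. Any other
component of $F-v$ lies inside $X$ and holds a token by (F1). The edge
of $L$ at that token ends outside $X$, and hence in $R$.

\medskip
{\it Step} 2: {\it For some crossing pairing $L$, the graph
$(F\cup L)-r$ is connected.}

Start with any crossing pairing $L$. Let $Q_1,\ldots,Q_t$ be the vertex
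sets of the components of $(F\cup L)-r$; each is a union of parts. Let
$d=\omega(F-r)$. Select $d-t$ edges of $L$ that join the components of
$F-r$ into $Q_1,\ldots,Q_t$. Call the other edges of $L$ that avoid $r$
{\em spare}. By (F2), $k-w(r)\geq d-1$ edges avoid $r$, so at least
$t-1$ edges are spare. Number the sets so that those containing a spare
edge come first. Then $P_i=Q_1\cup\cdots\cup Q_i$ contains at least $i$
spare edges for every $i<t$.

For $i=1,\ldots,t-1$, we merge $Q_{i+1}$ into $P_i$. We maintain that
$L$ is crossing and that $P_i$ is connected without its spare edges.
Each merge will lower the number of spare edges by one, so after $i-1$
merges $P_i$ still contains a spare edge $e$. By (F1), some edge $f$ of
$L$ has an end in $Q_{i+1}$. Its other end is in $Q_{i+1}$ or is $r$.
Switch $e$ and $f$. Each of the two new edges has exactly one end in
$P_i$, so $L$ remains crossing. There are two cases.

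{\it Case} 1: $f$ is spare or is incident with $r$. Then $Q_{i+1}$
remains connected without its spare edges, and a new edge joins it to
$P_i$. If $f$ was spare, we declare the other new edge spare.

{\it Case} 2: Otherwise. Deleting $f$ and the spare edges splits
$Q_{i+1}$ into at most two pieces, each containing an end of $f$. The
new edges join both ends of $f$ to $P_i$.

In both cases $P_{i+1}$ is connected without its spare edges, and there
is one spare edge fewer. At the end $P_t$, which consists of all the
vertices except $r$, is connected.

\medskip
By Step 1, the pairing found in Step 2 is good.
\end{proof}

\subsection{Joining the components}\label{subsec_join}

\begin{lemma}\label{lem_join}
Every feasible placement has a good pairing.
\end{lemma}

\begin{proof}
We use induction on $\omega(F)$, starting from Lemma~\ref{lem_conn}.
Suppose that $F$ is disconnected, and let $K$ be any component. There
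are tokens inside and outside $K$, and there are tokens on both sides.
So some token on a vertex $x\in K$ and some token on a vertex $y$ of
another component $K'$ are on opposite sides. Remove these two tokens
and add the edge $(x,y)$ to $F$. It suffices to show that the resulting
placement of order $k-1$ is feasible, for $(x,y)$ then extends its good
pairing to one for $F$.

Fix a vertex $v$. By symmetry, assume $v\notin K'$. Then $K'$ is a
component of $F-v$, and it retains a token because it had at least two.
If $v=x$, the components of $F-v$ are unchanged, and $w(v)$ drops by
one. If $v\neq x$, then $K'$ merges with the component of $F-v$
containing $x$, so $\omega(F-v)$ drops by one. In either case the only
component that loses tokens is the one containing $K'$, and both sides
of (F2) drop by one. Thus (F1) and (F2) still hold.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_main}}\label{subsec_finish}

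An empty core needs no edges. If the core has at least two vertices on
each side, Lemmas~\ref{lem_place} and~\ref{lem_join} give a good
pairing $L$ for $G_0$ with $\eta(G)$ edges. Discard its repeated edges
and those already in $G$. What remains is a biconnector, so
$\BB(G)=\eta(G)$ by Lemma~\ref{lem_lower}.

Otherwise the core is a star, say with center $u\in A$ and leaves
$y_1,\ldots,y_h\in B$. We use the fact that a biconnected graph stays
biconnected when a new path is attached between two distinct vertices.

{\it Case} 1: $h\geq 2$. Then $\eta(G)\geq n_B=h$. Take $x\in A-\{u\}$.
If $x$ is isolated, join it to every $y_i$, which forms $K_{2,h}$.
Otherwise $x$ lies in a biconnected component with a second vertex
$x'\in A$. Join $y_1$ to $x$ and every other $y_i$ to $x'$. This
attaches the path $x\,y_1\,u\,y_2\,x'$ and then the paths $u\,y_i\,x'$
for $i\geq 3$. Either way $h$ edges suffice, so $\BB(G)=\eta(G)$ by
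Lemma~\ref{lem_lower}.

{\it Case} 2: $h=1$. Both $u$ and $y_1$ need a new edge, and they are
already adjacent, so $\BB(G)\geq 2$. If $G$ has another edge $(a,b)$
with $a\in A$, that edge lies in a biconnected component, and $(a,y_1)$
and $(u,b)$ form a biconnector. If not, the only edge of $G$ must be
put on a cycle, which takes at least three new edges. A 4-cycle through
two isolated vertices takes exactly three. \qed

\section{Finding an optimal biconnector in linear time}\label{sec_time}

We prove Theorem~\ref{thm_time} by following \S\ref{sec_upper}.
Depth-first search finds the components, cut vertices, maximal
2-connected subgraphs and cut edges of $G$ in $O(m+n)$ time
\cite{Tarjan}. The number of those subgraphs and cut edges containing
$v$ is $\DD(v,G)$. This yields the core, the pendant blocks with their
types, and $k=\eta(G)$. By (\ref{eq_eta}), $k\leq n$, so there are
$O(n)$ tokens. An empty core or a star is handled directly as in
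\S\ref{subsec_finish}. Otherwise we perform four steps.

\begin{enumerate}
\item
{\it Place the tokens} (Lemma~\ref{lem_place}). Choose a vertex from
each interior, with the number chosen in $A$ as close to $\ell/2$ as
possible. Put the missing tokens on two vertices of each side, within
their room. This takes $O(n)$ time.

\item
{\it Join the components} (Lemma~\ref{lem_join}). Always take $K$ to be
the component grown so far. Keep the unused tokens in four doubly
linked lists, according to their side and to whether they lie in $K$.
The next two tokens are found at the heads of these lists in $O(1)$
time. When a component is absorbed, its tokens change lists. Each token
moves at most once, so the total time is $O(n)$.

\item
{\it Find a crossing pairing} (Lemmas~\ref{lem_cross}
and~\ref{lem_conn}). Compute a spanning tree, the token counts of its
subtrees, and $r$. List the tokens part by part, reverse one of the two
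lists, pair them, and make the at most $k$ switches. This takes
$O(m+n)$ time.

\item
{\it Merge the sets $Q_i$} (Step 2 of Lemma~\ref{lem_conn}). Two graph
searches find the components of $F-r$, the sets $Q_i$, and the spare
edges. For each $Q_i$, record its list of spare edges and one edge $f$
of $L$ that meets it; these are untouched until $Q_i$ is merged. A
merge consists of one switch and $O(1)$ operations on the lists of
spare edges, including a concatenation. This takes $O(m+n)$ time in
all.
\end{enumerate}

The output is the set of $\eta(G)$ edges produced by these steps. None
of them is repeated or already in $G$, since discarding it would
contradict Lemma~\ref{lem_lower}. Hence the output is an optimal
biconnector. \qed

\end{document}
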